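\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{slashed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\slashed{D}}

\begin{document}

\title[Conformal powers of the Dirac operator]{A Short Proof of the Product Formula for Conformal Powers of the Dirac Operator on Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Fischmann, Krattenthaler and Somberg that conformal powers of the Dirac operator on a semi-Riemannian Einstein {\it Spin}-manifold are products of shifted Dirac operators. The Poincar\'e-Einstein metric is conformal to a cylinder. In a suitable polynomial basis, its Dirac eigenvalue equation becomes a two-term recurrence, each step of which produces one quadratic factor.
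\end{abstract}
\maketitle

\section{Introduction}

The Yamabe operator and the Dirac operator each begin a sequence of conformally covariant differential operators. The first sequence consists of the GJMS operators \cite{GJMS}. The second consists of the conformal powers $\mathcal{D}_{2N+1}$ of the Dirac operator $\D$, cf.~\cite{HS,GMP,Fischmann}. Both can be defined as obstructions to solving an eigenvalue equation for the Poincar\'e-Einstein metric of Fefferman and Graham \cite{FG}.

These operators are complicated in general, but they factor when the metric is Einstein. For GJMS operators, see \cite{Gover,FG} and the survey \cite[Section~3.3]{CG}. For spinors, the round sphere is treated in \cite{Branson,ES}. The general result is due to Fischmann, Krattenthaler and Somberg \cite[Theorem~5.2]{FKS}: if $h$ is an Einstein metric in dimension $n$ with scalar curvature $2(n-1)J$, then
\begin{equation}\label{eq:intro}
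  \mathcal{D}_{2N+1}=\D\prod_{j=1}^N\left(\D^2-j^2\,\tfrac{2J}{n}\right).
\end{equation}
Their proof is the only one known to us in this generality. It first computes the metric variations of the Dirac operator to all orders. It then expands an eigenspinor in powers of the boundary defining function $r$ and decouples the resulting system into a three-term recurrence. This recurrence is solved by dual Hahn polynomials, the last of which is the product.

The purpose of this article is to prove \eqref{eq:intro} without any of these steps. Conformal covariance of the Dirac operator replaces the variation formulas. The powers of $r$ are replaced by the polynomials
\begin{equation*}
  r^{2k}\left(1-\tfrac{J}{2n}r^2\right)^{N-k},\qquad 0\le k\le N,
\end{equation*}
in which each coefficient of the solution is obtained from the previous one by applying one factor of \eqref{eq:intro}. The computation is finite and uses no special functions, summation identities or spectra. It covers all signatures, all $N$, and all $J\in\R$, including $J=0$, at once.

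The ingredients have precedents. Passing from a warped product to a cylinder is a standard device for Dirac operators. For functions and symmetric $2$-tensors, Gover \cite{Gover} and Matsumoto \cite{Matsumoto} obtain the factors one at a time, using tractors and a special ambient extension, respectively. Our basis corresponds to the half-angle variable in which Camporesi and Higuchi \cite{CH} solve the radial Dirac equation on hyperbolic space, see the remark in Section~\ref{Poly}. No result of these papers is used. Our contribution is the observation that this basis reduces the obstruction on any Einstein manifold to a two-term recurrence.

\vspace{5pt}
Section~\ref{Prelim} fixes notation and recalls two standard formulas. Section~\ref{Cylinder} computes the Dirac operator of the Poincar\'e-Einstein metric, and Section~\ref{Poly} solves its eigenvalue equation up to a single error term. In Section~\ref{Product} we recall the definition of $\mathcal{D}_{2N+1}$ and read off the main result, Theorem~\ref{Main}. Section~\ref{Appl}, which the proof does not need, treats the remaining eigenvalues and explains where the polynomials of \cite{FKS} come from.

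\section{Semi-Riemannian {\it Spin}-geometry and Poincar\'e-Einstein metrics}\label{Prelim}

Throughout, $(M,h)$ is a semi-Riemannian {\it Spin}-manifold of dimension $n\ge3$, with spinor bundle $S(M,h)$ and Dirac operator $\D$. Clifford multiplication satisfies $Y\cdot Y=-h(Y,Y)$.

Let $g$ be a metric on a {\it Spin}-manifold of dimension $n+1$, and let $\Omega$ be a positive function. Rescaling orthonormal frames identifies the spinor bundles of $g$ and $\Omega^2g$. Under this identification the Dirac operators satisfy, cf.~\cite{Baum},
\begin{equation}\label{eq:conf}
  \D^{\Omega^2g}=\Omega^{-\frac n2-1}\circ\D^{g}\circ\Omega^{\frac n2}.
\end{equation}

Next, let $\bar g=dr^2+h_r$ on $M\times[0,r_0)$, where $h_r$ is a smooth family of metrics with $h_0=h$. Let $\Sigma$ be the restriction of the spinor bundle of $\bar g$ to $r=0$. By parallel transport along the $r$-lines, we regard spinors as $r$-dependent sections of $\Sigma$. Clifford multiplication by $\partial_r$ is then an $r$-independent endomorphism $\nu$ with $\nu^2=-1$. Its $\pm i$-eigenbundles are denoted by $\Sigma^\pm$. The hypersurface formula \cite[Section~3]{BGM} reads
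\begin{equation}\label{eq:hyp}
  \D^{\bar g}=\nu\left(\partial_r-A_r-\tfrac n2H_r\right),
\end{equation}
where $A_r$ is the tangential Dirac operator of the slice $M\times\{r\}$ and $H_r$ is its mean curvature. The operator $A:=A_0$ anticommutes with $\nu$, so it exchanges $\Gamma(\Sigma^+)$ and $\Gamma(\Sigma^-)$. Moreover,
\begin{equation}\label{eq:ident}
  (\Sigma,A)\simeq
  \begin{cases}
    \big(S(M,h),\,\D\big), & n\text{ even},\\
    \big(S(M,h)\oplus S(M,h),\,\D\oplus(-\D)\big), & n\text{ odd}.
  \end{cases}
\end{equation}
For a product metric $dt^2+h$, Equation~\eqref{eq:hyp} reduces to $\nu(\partial_t-A)$.

The Poincar\'e-Einstein metric of $(M,h)$ is $g_+=r^{-2}\bar g$, with $h_r$ chosen so that $Ric(g_+)+ng_+$ vanishes at $r=0$ to infinite order for odd $n$, and to a certain finite order for even $n$, cf.~\cite{FG}. Spinors for $g_+$ are identified with spinors for $\bar g$ as above.

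Fix a sign $\pm$, and let $\Pi$ be the projection onto $\Sigma^\mp$ along $\Sigma^\pm$. For $\lambda\in\C$, the equation $\D^{g_+}\varphi=\pm i\lambda\varphi$ for $\varphi=r^{\frac n2+\lambda}\theta$ is equivalent to $L_\lambda\theta=0$, where
\begin{equation}\label{eq:L}
  L_\lambda:=-\nu\, r^{-\frac n2-\lambda}\circ\big(\D^{g_+}\mp i\lambda\big)\circ r^{\frac n2+\lambda}.
\end{equation}
Since $\pm i\nu=2\Pi-1$, Equations~\eqref{eq:conf} and \eqref{eq:hyp} give
\begin{equation}\label{eq:Lgeneral}
  L_\lambda=r\partial_r+2\lambda\Pi-r\left(A_r+\tfrac n2H_r\right).
\end{equation}

\section{The Dirac operator of the Poincar\'e-Einstein metric}\label{Cylinder}

From now on $h$ is Einstein, $Ric(h)=\frac{2(n-1)J}{n}h$ with $J\in\R$. We put
\begin{equation*}
  c:=\tfrac{J}{2n},\qquad w:=1-cr^2,
\end{equation*}
and take $r_0$ so small that $w>0$. In either parity of $n$, the Poincar\'e-Einstein metric is the exact Einstein metric
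\begin{equation}\label{eq:PE}
  g_+=r^{-2}\big(dr^2+w^2h\big),
\end{equation}
cf.~\cite[Chapter~7]{FG}.

\begin{lem}\label{Reduction}
For all $\lambda\in\C$, we have
\begin{equation*}
  L_\lambda=w^{-\frac n2-1}\circ K_\lambda\circ w^{\frac n2},\qquad\text{where}\quad
  K_\lambda:=w\,(r\partial_r+2\lambda\Pi)-rA.
\end{equation*}
\end{lem}

\begin{proof}
Define $t$ by $dt=dr/w$ and $t(0)=0$. Then $\partial_t=w\partial_r$ and $g_+=(w/r)^2(dt^2+h)$. If $\{s_i\}$ is an $h$-orthonormal frame, the $\bar g$-orthonormal frame $\{\partial_r,w^{-1}s_i\}$ is parallel along the $r$-lines and rescales to the product frame $\{\partial_t,s_i\}$. Hence $\bar g$ and $dt^2+h$ give the same identification of spinors with $r$-dependent sections of $\Sigma$. By \eqref{eq:conf},
\begin{equation*}
  \D^{g_+}=(r/w)^{\frac n2+1}\circ\nu\,(w\partial_r-A)\circ(r/w)^{-\frac n2}.
\end{equation*}
Inserting this into \eqref{eq:L}, we obtain
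\begin{equation*}
  L_\lambda=w^{-\frac n2-1}\circ\big(w(r\partial_r+\lambda)-rA\big)\circ w^{\frac n2}\pm i\lambda\nu,
\end{equation*}
and the claim follows from $\pm i\nu=2\Pi-1$.
\end{proof}

\section{A polynomial basis and a two-term recurrence}\label{Poly}

Let $N\in\N_0$ and $\lambda=-N-\frac12$, so that
\begin{equation*}
  K:=K_\lambda=w\big(r\partial_r-(2N+1)\Pi\big)-rA.
\end{equation*}
We use the polynomials of Bernstein type $b_k:=r^{2k}w^{N-k}$, $0\le k\le N$.

\begin{lem}\label{Basis}
For $u\in\Gamma(\Sigma^\pm)$ and $v\in\Gamma(\Sigma^\mp)$, we have
\begin{align}
  K(b_ku)&=2k\,r^2b_{k-1}u-2c(N-k)\,r^2b_ku-rb_kAu,\label{eq:even}\\
  K(rb_kv)&=-2(N-k)\,rb_kv-r^2b_kAv,\label{eq:odd}
\end{align}
where the first term in \eqref{eq:even} is absent for $k=0$.
\end{lem}

\begin{proof}
Differentiation gives
\begin{equation*}
  w\,r\partial_rb_k=\big(2kw-2c(N-k)r^2\big)b_k.
\end{equation*}
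Since $\Pi u=0$ and $wb_k=r^2b_{k-1}$, this proves \eqref{eq:even}. It also shows that
\begin{equation*}
  w(r\partial_r-2N-1)(rb_k)=r\,w(r\partial_r-2N)b_k=-2(N-k)(w+cr^2)\,rb_k.
\end{equation*}
Since $\Pi v=v$ and $w+cr^2=1$, this proves \eqref{eq:odd}.
\end{proof}

\begin{prop}\label{Solution}
For every $\psi\in\Gamma(\Sigma^\pm)$ there is a spinor $\Theta$, polynomial in $r$, with $\Theta|_{r=0}=\psi$ and
\begin{equation}\label{eq:error}
  K\Theta=r^{2N+1}\,\frac{(-1)^{N+1}}{4^N(N!)^2}\;A\prod_{j=1}^N\big(A^2-4cj^2\big)\psi.
\end{equation}
\end{prop}

\begin{proof}
We set
\begin{equation*}
  \Theta=\sum_{k=0}^Nb_ku_k+\sum_{k=0}^{N-1}rb_kv_k,\qquad u_k\in\Gamma(\Sigma^\pm),\quad v_k\in\Gamma(\Sigma^\mp),
\end{equation*}
with $u_0=\psi$, so that $\Theta|_{r=0}=\psi$. By Lemma~\ref{Basis} and $b_N=r^{2N}$,
\begin{align*}
  K\Theta={}&\sum_{k=0}^{N-1}r^2b_k\big[2(k+1)u_{k+1}-2c(N-k)u_k-Av_k\big]\\
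  &-\sum_{k=0}^{N-1}rb_k\big[Au_k+2(N-k)v_k\big]-r^{2N+1}Au_N.
\end{align*}
All brackets vanish if we define, for $0\le k<N$,
\begin{equation}\label{eq:rec}
  v_k:=-\frac{Au_k}{2(N-k)},\qquad
  u_{k+1}:=-\frac{A^2-4c(N-k)^2}{4(k+1)(N-k)}\,u_k.
\end{equation}
These sections lie in the required subbundles, because $A$ exchanges $\Gamma(\Sigma^+)$ and $\Gamma(\Sigma^-)$. Thus $K\Theta=-r^{2N+1}Au_N$, and $N$ applications of \eqref{eq:rec} give \eqref{eq:error}.
\end{proof}

\begin{rem}
For $c=\frac14$ one has $r=2\tanh\frac t2$ and $b_k=w^N\big(2\sinh\frac t2\big)^{2k}$. So we are expanding in $\sinh^2\frac t2$, the argument of the hypergeometric functions in \cite[Equations~(3.60), (3.61)]{CH}. The radial system solved there has the same shape as ours, with the roles of the interior and the tangential eigenvalue exchanged.
\end{rem}

\section{Product structure of conformal powers of the Dirac operator}\label{Product}

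We recall the construction of $\mathcal{D}_{2N+1}$ from \cite{GMP}, in the form used in \cite[Section~5]{FKS}. It applies to any $h$. Let $\lambda=-N-\frac12$. By \eqref{eq:Lgeneral},
\begin{equation*}
  L_\lambda(r^j\chi)=r^j\big(j-(2N+1)\Pi\big)\chi+O(r^{j+1}),\qquad\chi\in\Gamma(\Sigma).
\end{equation*}
The endomorphism $j-(2N+1)\Pi$ vanishes on $\Sigma^\pm$ for $j=0$, and it is invertible for $1\le j\le2N$. So each $\psi\in\Gamma(\Sigma^\pm)$ has a smooth extension $\theta$, unique modulo $O(r^{2N+1})$, with
\begin{equation}\label{eq:BVP}
  \theta|_{r=0}=\psi,\qquad L_\lambda\theta=O(r^{2N+1}).
\end{equation}
For $j=2N+1$ the endomorphism takes values in $\Sigma^\pm=\ker\Pi$. Hence the obstruction
\begin{equation}\label{eq:obs}
  \mathcal{O}_{2N+1}\psi:=\Pi\big(r^{-2N-1}L_\lambda\theta\big)\big|_{r=0}
\end{equation}
does not depend on the choice of $\theta$. The two choices of sign together define an operator $\mathcal{O}_{2N+1}$ on $\Gamma(\Sigma)$.

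The \emph{conformal power} $\mathcal{D}_{2N+1}$ is this operator, transferred to $S(M,h)$ by \eqref{eq:ident} (on the first summand if $n$ is odd) and multiplied by the constant that makes its leading term $\D^{2N+1}$. Its conformal covariance, for $N\le\frac n2$ if $n$ is even, is proved in \cite{GMP} and plays no role here. For Einstein $h$, the metric \eqref{eq:PE} defines $\mathcal{D}_{2N+1}$ for all $N\in\N_0$ in every dimension, as in \cite{FKS}.

\begin{theorem}\label{Main}
Let $(M,h)$ be a semi-Riemannian {\it Spin}-manifold of dimension $n$ with $Ric(h)=\frac{2(n-1)J}{n}h$, $J\in\R$. Then, for every $N\in\N_0$,
\begin{equation*}
  \mathcal{D}_{2N+1}=\D\prod_{j=1}^N\left(\D^2-j^2\,\tfrac{2J}{n}\right)
  =\prod_{j=-N}^{N}\left(\D-j\sqrt{\tfrac{2J}{n}}\right),
\end{equation*}
for either choice of the complex square root.
\end{theorem}

\begin{proof}
Let $\psi\in\Gamma(\Sigma^\pm)$, take $\Theta$ from Proposition~\ref{Solution}, and put $\theta:=w^{-\frac n2}\Theta$. Lemma~\ref{Reduction} gives $L_\lambda\theta=w^{-\frac n2-1}K\Theta$. Since $w|_{r=0}=1$, the spinor $\theta$ satisfies \eqref{eq:BVP}. The right-hand side of \eqref{eq:error} is odd in $A$ and so takes values in $\Sigma^\mp$. Therefore
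\begin{equation*}
  \mathcal{O}_{2N+1}=\frac{(-1)^{N+1}}{4^N(N!)^2}\;A\prod_{j=1}^N\big(A^2-4cj^2\big)
\end{equation*}
on $\Gamma(\Sigma^+)$ and on $\Gamma(\Sigma^-)$, hence on $\Gamma(\Sigma)$. Under \eqref{eq:ident}, the operator $A$ becomes $\D$. Dividing by the leading coefficient and using $4c=\frac{2J}{n}$ completes the proof.
\end{proof}

On the unit sphere $J=\frac n2$, and the shifts are the integers $-N,\dots,N$, as in \cite{Branson,ES}. On a Ricci-flat manifold the theorem gives $\mathcal{D}_{2N+1}=\D^{2N+1}$.

\section{Application: Formal eigenspinors for the other eigenvalues}\label{Appl}

The proof of Lemma~\ref{Basis} does not use that $N$ is an integer, so it also gives the unobstructed solutions in closed form. We write $(a)_k=a(a+1)\cdots(a+k-1)$.

\begin{prop}\label{AllLambda}
Let $\lambda=-z-\frac12$ with $z\in\C\setminus\N_0$, and let $\psi\in\Gamma(\Sigma^\pm)$. The equation $L_\lambda\theta=0$ has a unique formal solution $\theta=\sum_{j\ge0}r^j\theta_j$ with $\theta_0=\psi$, $\theta_{2l}\in\Gamma(\Sigma^\pm)$ and $\theta_{2l+1}\in\Gamma(\Sigma^\mp)$ for all $l$. It is
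\begin{equation}\label{eq:series}
  \theta=\sum_{k\ge0}r^{2k}w^{z-k-\frac n2}(u_k+rv_k),
\end{equation}
where
\begin{equation*}
  u_k=\frac{1}{4^kk!\,(-z)_k}\prod_{j=0}^{k-1}\big(A^2-4c(z-j)^2\big)\psi,
  \qquad v_k=\frac{Au_k}{2(k-z)}.
\end{equation*}
\end{prop}

\begin{proof}
The endomorphism $j+2\lambda\Pi$ acts on $\theta_{2l}$ by $2l$ and on $\theta_{2l+1}$ by $2(l-z)$. These numbers are non-zero for $j\ge1$, so uniqueness follows from \eqref{eq:Lgeneral}. For existence, replace $N$ by $z$ in Lemma~\ref{Basis} and let $k$ run through $\N_0$. The given $u_k$ and $v_k$ satisfy \eqref{eq:rec} with $N$ replaced by $z$. Hence all brackets in the proof of Proposition~\ref{Solution} vanish, and there is no last term. Now apply Lemma~\ref{Reduction}.
\end{proof}

Expanding the powers of $w$ in \eqref{eq:series} by the binomial series, we get
\begin{equation}\label{eq:coeff}
  \theta_{2l+1}=\sum_{k=0}^l\frac{(\frac n2+k-z)_{l-k}}{(l-k)!}\,c^{l-k}\,v_k.
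\end{equation}
For $l=N$, only the term $v_N$ can be singular at $z=N$, and its residue is $-\frac12Au_N=\frac12\mathcal{O}_{2N+1}\psi$. Defining $\mathcal{D}_{2N+1}$ by this pole, rather than by \eqref{eq:obs}, therefore gives the same operator.

\begin{rem}
For $J\ne0$ and $y=A^2/4c$, the solution operators of \cite[Section~5]{FKS} are defined by $l!\,c^{-l}(1-z)_l\,\theta_{2l+1}=\tilde q_l(y)\theta_1$. Equation~\eqref{eq:coeff} gives
\begin{equation*}
  \tilde q_l(y)=\sum_{k=0}^l\binom lk\big(\tfrac n2+k-z\big)_{l-k}\,(1+k-z)_{l-k}
  \prod_{j=0}^{k-1}\big(y-(z-j)^2\big).
\end{equation*}
Thus the dual Hahn polynomials of \cite{FKS} arise from rewriting the products $v_k$ in the monomial basis.
\end{rem}

\end{document}
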